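# The Sebastiani–Thom isomorphism as a Künneth formula with compact supports

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Massey's Sebastiani–Thom theorem for constructible complexes on arbitrary complex analytic spaces, including the monodromy and support statements. Vanishing cycles are computed by the compactly supported cohomology of suitable half-open neighbourhoods. The property that makes this work passes to products, so the theorem becomes the Künneth formula for $R\Gamma_c$.

## 1. Introduction

Let $R$ be a commutative ring of finite global dimension, for example a regular Noetherian ring of finite Krull dimension. We work in bounded-below derived categories of sheaves of $R$-modules. The products $\otimes$ and $\boxtimes$ are derived.

Let $f:X\to\mathbb C$ and $g:Y\to\mathbb C$ be holomorphic functions on complex analytic spaces. Let $A$ and $B$ be bounded constructible complexes on $X$ and $Y$. Their stalks need not be finitely generated. Put $h(x,y)=f(x)+g(y)$, write $V(f)=f^{-1}(0)$, and let $k:V(f)\times V(g)\hookrightarrow V(h)$ be the inclusion.

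As in [Ma], the vanishing cycles are
$$\phi_fA=\big(R\Gamma_{\{\operatorname{Re}f\le0\}}A\big)\big|_{V(f)}.$$
The monodromy $T_f$ is obtained by rotating the half-plane once; this is recalled in §5.

**Theorem** (Massey).

1. *There is an isomorphism, natural in $A$ and $B$,*
$$\mu:\ \phi_fA\boxtimes\phi_gB\ \xrightarrow{\ \sim\ }\ k^*\phi_h(A\boxtimes B).$$
2. *It satisfies $k^*T_h\circ\mu=\mu\circ(T_f\boxtimes T_g)$.*
3. *Near each point of $V(f)\times V(g)$, the support of $\phi_h(A\boxtimes B)$ is contained in $V(f)\times V(g)$. On any open set where this containment holds, there are natural isomorphisms*
$$\phi_h(A\boxtimes B)\cong k_!(\phi_fA\boxtimes\phi_gB)\cong k_*(\phi_fA\boxtimes\phi_gB).$$

### Earlier proofs

For constant coefficients on smooth spaces, the result is due to Sebastiani and Thom [ST] for isolated singularities and to Sakamoto [Sak] in general. I know three proofs for arbitrary spaces and coefficients.

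* **Massey** [Ma] proceeds in two steps. He proves a Künneth formula for local cohomology using Verdier biduality. He then compares supports in a quadrant with supports in a half-plane, using a stratified fibration of $(f,g)$ and the "moving the wall" technique of stratified Morse theory.
* **Schürmann** [Sch, Chapter 1, Corollary 1.3.4] develops the local cohomology approach from a cohomological Milnor fibration condition. He covers real functions and weakly constructible coefficients. His isomorphism also combines a Künneth theorem for local cohomology with a comparison of supports. (This summary rests on my recollection of the book and on later accounts of it.)
* **Saito** [Sai, §§1–2, Theorem 2.5], in work based on discussions with Deligne and posted in 2026, uses Verdier specialization, blow-ups, and the convolution of monodromic complexes.

There are also versions for filtered $\mathcal D$-modules [MSS] and étale sheaves [Il]. A direct proof for the convolution of perverse sheaves on $\mathbb C$, over a field, is in [KaSo, Theorem 2.1.6].

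### What is new

The contribution is the proof. It replaces both steps of the local cohomology approach by one observation: the condition
$$R\Gamma_c(\{u\ge s\};A)=0\quad\text{for all }s>0$$
on a real function $u$ and a complex $A$ is preserved when one adds the functions and takes the external product of the complexes.

The proof of the isomorphism uses no duality, no Künneth theorem for local cohomology or nearby cycles, and no specialization. It uses no stratification, fibration or deformation on $X\times Y$. It does not need the cohomology of small balls to stabilize. Its only geometric input is that the direct image of a constructible complex under one proper real analytic function is constructible.

The passage from a quadrant to a half-plane in the definition of $\mu$, and the simultaneous rotation in §5, are Massey's ideas. Viewing Sebastiani–Thom as a Künneth formula is familiar from rapid decay cohomology; see [KoSo]. The acyclicity of half-open intervals and the Mittag-Leffler argument are standard devices from [KS].

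## 2. Standard tools

We use the following formal facts about sheaves on locally compact Hausdorff spaces [KS, §§2.5–2.6].

* *Base change:* $(Rp_!F)_y\cong R\Gamma_c(p^{-1}(y);F)$.
* *Künneth:* the cross product $R\Gamma_c(M;A)\otimes R\Gamma_c(N;B)\to R\Gamma_c(M\times N;A\boxtimes B)$ is an isomorphism. This holds for arbitrary complexes, by base change and the projection formula.
* *Excision:* for $U\subset W$ open, there is a distinguished triangle $R\Gamma_c(U;F)\to R\Gamma_c(W;F)\to R\Gamma_c(W\setminus U;F)\to$.
* *Softness:* flabby sheaves are c-soft, and c-soft sheaves compute $R\Gamma_c$. The restriction of a c-soft sheaf to a closed subset is c-soft, and the restriction map on $\Gamma_c$ is onto.
* *Lifting:* if $E$ is supported in a closed set $Z$, every morphism $E\to F$ lifts uniquely to $E\to R\Gamma_ZF$.

The geometric input for part 1 is [KS, Proposition 8.4.8]:

**(C)** *Let $F$ be a bounded, weakly $\mathbb R$-constructible complex with compact support on a real analytic manifold, and let $u$ be a real analytic function. Then $Ru_*F$ is weakly $\mathbb R$-constructible on $\mathbb R$. In particular, its cohomology sheaves are constant on some interval $(0,\delta)$.*

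Parts 2 and 3 each use one further standard fact about a single function. These are stated in §5 and §6.

## 3. Two lemmas

In this section $M$ and $N$ are locally compact Hausdorff spaces, $u:M\to\mathbb R$ and $v:N\to\mathbb R$ are continuous, and $A$ and $B$ are arbitrary complexes on $M$ and $N$.

**Definition.** The triple $(M,u,A)$ has *acyclic tails* if $R\Gamma_c(\{u\ge s\};A)=0$ for every $s>0$.

**Lemma 1.** *If $(M,u,A)$ and $(N,v,B)$ have acyclic tails, so does $(M\times N,\,u+v,\,A\boxtimes B)$.*

*Proof.* Fix $s>0$. Split $W=\{u+v\ge s\}$ into the open part $W_1=W\cap\{v<s\}$ and the closed part $W_2=W\cap\{v\ge s\}$.

Project $W_1$ to $N$. The fibre over $y$ is empty or equals $\{u\ge t\}$ with $t=s-v(y)>0$. In the latter case its compactly supported cohomology is
$$R\Gamma_c(\{u\ge t\};A)\otimes B_y=0.$$

Project $W_2$ to $M$. The fibre over $x$ is $\{v\ge t\}$ with $t=\max(s,\,s-u(x))>0$. Its compactly supported cohomology is
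$$A_x\otimes R\Gamma_c(\{v\ge t\};B)=0.$$

By base change, $R\Gamma_c(W_i;A\boxtimes B)=0$ for $i=1,2$. Excision gives $R\Gamma_c(W;A\boxtimes B)=0$. ∎

**Lemma 2.** *Suppose that $(M,u,A)$ has acyclic tails and that $\{u\le\eta\}$ is compact for some $\eta>0$. Then the natural map*
$$R\Gamma_{\{u\le0\}}(M;A)\longrightarrow R\Gamma_c(M;A)$$
*is an isomorphism.*

*Proof.* Let $I$ be a bounded-below injective, hence flabby, resolution of $A$. Put $C_n=\Gamma_c(\{u\ge 1/n\};I)$. By softness and the hypothesis, the complexes $C_n$ are acyclic and the restrictions $C_{n+1}\to C_n$ are onto. So $C=\varprojlim C_n$ is acyclic, being the kernel of the surjection $1-\mathrm{shift}:\prod C_n\to\prod C_n$.

An element of $C$ is a section of $I$ over $\{u>0\}$ whose support meets each $\{u\ge1/n\}$ in a compact set. It extends to $M$ by flabbiness. The extension has compact support because $\{u\le\eta\}$ is compact. Hence
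$$0\to\Gamma_{\{u\le0\}}(M;I)\to\Gamma_c(M;I)\to C\to0$$
is exact, and the lemma follows. ∎

## 4. The isomorphism

Put $u=\operatorname{Re}f$ and $v=\operatorname{Re}g$.

**The map.** The complex $R\Gamma_{\{u\le0\}}A\boxtimes R\Gamma_{\{v\le0\}}B$ is supported in $\{u+v\le0\}$. Its natural map to $A\boxtimes B$ therefore lifts uniquely to
$$R\Gamma_{\{u\le0\}}A\boxtimes R\Gamma_{\{v\le0\}}B\longrightarrow R\Gamma_{\{u+v\le0\}}(A\boxtimes B).\tag{1}$$
This is the cross product with supports. Define $\mu$ to be its restriction to $V(f)\times V(g)$. It is natural in $A$ and $B$. We show that its stalk at each $(x,y)\in V(f)\times V(g)$ is an isomorphism.

**Half-open neighbourhoods.** Embed $X$ near $x$, and $Y$ near $y$, in open subsets of affine spaces to which $f$ and $g$ extend. Let $K\subset X$ and $L\subset Y$ be the compact sets cut out by small closed balls around $x$ and $y$.

Apply (C) to the extensions by zero of $A|_K$ and $B|_L$. It gives $\eta>0$ such that $Ru_*(A|_K)$ and $Rv_*(B|_L)$ have constant cohomology sheaves on $(0,3\eta)$. Put
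$$M=K\cap\{-\eta\le u<3\eta\},\qquad N=L\cap\{-\eta\le v<3\eta\}.$$
These are locally compact neighbourhoods of $x$ and $y$. We restrict the functions and complexes to them.

For $0<s<3\eta$, base change gives
$$R\Gamma_c(M\cap\{u\ge s\};A)\cong R\Gamma_c\big([s,3\eta);\,Ru_*(A|_K)\big)=0,$$
because a constant sheaf on a half-open interval has no compactly supported cohomology. For $s\ge3\eta$ the set $M\cap\{u\ge s\}$ is empty. Thus $(M,u,A)$ has acyclic tails, and likewise $(N,v,B)$. By Lemma 1, so does $(M\times N,u+v,A\boxtimes B)$.

The sets $\{u\le\eta\}\subset M$ and $\{v\le\eta\}\subset N$ are compact. So is $\{u+v\le\eta\}\subset M\times N$: since $u,v\ge-\eta$, it is a closed subset of the compact set $\{u\le2\eta\}\times\{v\le2\eta\}$. Hence Lemma 2 applies to all three triples.

**Künneth.** Cross products commute with enlarging supports, so the following square commutes:
$$\begin{array}{ccc}
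R\Gamma_{\{u\le0\}}(M;A)\otimes R\Gamma_{\{v\le0\}}(N;B)&\longrightarrow&R\Gamma_{\{u+v\le0\}}(M\times N;A\boxtimes B)\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
R\Gamma_c(M;A)\otimes R\Gamma_c(N;B)&\longrightarrow&R\Gamma_c(M\times N;A\boxtimes B).
\end{array}$$
The vertical arrows are isomorphisms by Lemma 2, and the bottom arrow is the Künneth isomorphism. So the top arrow is an isomorphism.

**Passing to the stalk.** Choose such pairs $(M_n,N_n)$ shrinking to $(x,y)$, with $M_{n+1}\subset\operatorname{int}M_n$ and $N_{n+1}\subset\operatorname{int}N_n$. Restriction from $M_n$ to $M_{n+1}$ factors through the open neighbourhood $\operatorname{int}M_n$. Therefore
$$\varinjlim_n H^j_{\{u\le0\}}(M_n;A)=H^j(\phi_fA)_x,$$
and similarly for $N_n$ and $M_n\times N_n$.

Cross products commute with restriction. Cohomology and derived tensor products commute with filtered colimits. So, on cohomology, $\mu_{(x,y)}$ is the colimit of the top arrows, and it is an isomorphism. This proves part 1. ∎

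## 5. Monodromy

**The definition.** We first spell out the rotation of the half-plane. Write $\rho$ for the projection forgetting a factor $\mathbb R$ with coordinate $\theta$. On $X\times\mathbb R$, put
$$E_f=R\Gamma_{\{\operatorname{Re}(e^{-i\theta}f)\le0\}}\,\rho^*A,\qquad\text{and let}\qquad \Phi_fA=(R\rho_*E_f)|_{V(f)}.$$
Restriction to the slice $X\times\{\theta\}$ gives isomorphisms $r_\theta:\Phi_fA\to\phi_{e^{-i\theta}f}A$, and the monodromy is
$$T_f=r_{2\pi}\,r_0^{-1}.$$

The invertibility of $r_\theta$ is the standard comparison of the two definitions of vanishing cycles [KS, Exercise VIII.13], which the statement of the theorem presupposes. Here is the reason for it. By the Milnor–Lê fibration theorem [Lê], for a small closed ball $K$ the complex $Rf_*(A|_K)$ has locally constant cohomology on a punctured disc $0<|z|<\delta$. The space
$$\{(z,\theta):|z|<\delta,\ \operatorname{Re}(e^{-i\theta}z)>0\}$$
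and each of its $\theta$-slices are contractible. So restriction to a slice is an isomorphism on cohomology with these coefficients. Proper base change, the triangle of local cohomology and $R\rho_*\rho^*A=A$ now show that $r_\theta$ is an isomorphism on stalks.

**Proof of part 2.** Perform construction (1) with $\theta$ as a parameter. On $X\times Y\times\mathbb R$, the tensor product of the pullbacks of $E_f$ and $E_g$ is supported in $\{\operatorname{Re}(e^{-i\theta}h)\le0\}$. Its map to $\rho^*(A\boxtimes B)$ therefore lifts uniquely to $E_h$. Using the counits $\rho^*R\rho_*\to\mathrm{id}$ and adjunction, we obtain
$$\tilde\mu:\Phi_fA\boxtimes\Phi_gB\longrightarrow k^*\Phi_h(A\boxtimes B).$$

Let $\mu_\theta$ be the map $\mu$ for the functions $e^{-i\theta}f$ and $e^{-i\theta}g$. Uniqueness of lifts on the slice at $\theta$ gives
$$k^*r_\theta\circ\tilde\mu=\mu_\theta\circ(r_\theta\boxtimes r_\theta).$$
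Since $\mu_0=\mu_{2\pi}=\mu$, it follows that
$$k^*T_h\circ\mu=k^*r_{2\pi}\circ\tilde\mu\circ(r_0\boxtimes r_0)^{-1}=\mu\circ(T_f\boxtimes T_g).\qquad∎$$

## 6. Support

We use the local isolatedness of the critical values of one function:

**(S)** *Each $x\in V(f)$ has an open neighbourhood $U$ such that $\phi_{f-c}A$ vanishes on $U\cap f^{-1}(c)$ for every $c\ne0$.*

Indeed, vanishing cycles are supported on the stratified critical locus [Di, Proposition 4.2.8], and $f$ takes only finitely many values on a compact part of that locus. Alternatively, apply the microlocal Bertini–Sard theorem [KS, Proposition 8.3.12] to $-\operatorname{Re}f$ and $-\operatorname{Im}f$.

**Proof of part 3.** Let $(x',y')\in(U\times Y)\cap V(h)$, and put $c=f(x')=-g(y')$. The functions $f-c$ and $g+c$ have sum $h$, so part 1 gives
$$\phi_h(A\boxtimes B)_{(x',y')}\cong(\phi_{f-c}A)_{x'}\otimes(\phi_{g+c}B)_{y'}.$$
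By (S), this vanishes unless $c=0$. So over $U\times Y$ the support lies in the closed set $V(f)\times V(g)$.

On any open set where this containment holds, the adjunction map
$$\phi_h(A\boxtimes B)\to k_*k^*\phi_h(A\boxtimes B)$$
is an isomorphism. Also $k_*=k_!$, since $k$ is a closed embedding. Part 1 now gives the stated isomorphisms. ∎

**Remark.** The argument of §§3–4 uses no complex structure. Let $u$ and $v$ be continuous real functions on locally compact Hausdorff spaces, with $u(x)=v(y)=0$. Suppose that $x$ has arbitrarily small compact neighbourhoods $K$ for which $Ru_*(A|_K)$ has constant cohomology sheaves on some interval $(0,\delta_K)$, and likewise for $y$, $v$ and $B$. Then the same proof shows that (1) is an isomorphism at $(x,y)$. This is a real Sebastiani–Thom theorem of the kind treated in [Sch].
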